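# A short proof of the Oprea–Pandharipande formula for virtual Euler characteristics of Quot schemes of surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oprea and Pandharipande computed the virtual Euler characteristics of Quot schemes of torsion quotients on minimal surfaces of general type, and of punctual Quot schemes on all surfaces. We prove both formulas by one direct calculation. After a single torus localization, Riemann–Roch and Poincaré's formula identify each fixed-locus contribution with a Taylor coefficient of an explicit rational function. We use no universality or cobordism theorem, cosection localization, wall-crossing, or higher-rank Quot scheme of a curve. A smooth canonical curve is not required.

## 1. Introduction

Let $X$ be a smooth connected complex projective surface with canonical class $K$, and fix $N\ge1$. Let $\mathrm{Quot}(\beta,n)$ parametrize exact sequences
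$$0\to S\to\mathcal O_X^{N}\to Q\to0,\qquad \operatorname{rk}Q=0,\quad c_1(Q)=\beta,\quad\chi(Q)=n .$$
It has a perfect obstruction theory with virtual tangent class $T=R\mathrm{Hom}(S,Q)$ [MOP]. Put
$$Z_\beta(q)=\sum_n q^n\int_{[\mathrm{Quot}(\beta,n)]^{\rm vir}}c(T).$$
Let $r_1,\dots,r_N$ be the roots of $z^N=q(z-1)^N$. For $I\subset\{1,\dots,N\}$ of size $k$, set
$$\mathsf A_I=\frac{(-1)^{\binom k2}}{N^k}\prod_{i\in I}\frac{(1+r_i)^N(1-r_i)}{r_i^{N-1}}\prod_{\substack{i<j\\ i,j\in I}}\frac{(r_i-r_j)^2}{1-(r_i-r_j)^2}.$$

**Theorem A.** *Let $X$ be minimal of general type, with $b_1=0$ and $p_g>0$. For $0\le\ell\le N$,*
$$Z_{\ell K}(q)=(-1)^{\ell\chi(\mathcal O_X)}\,q^{-\ell K^2}\sum_{|I|=N-\ell}\mathsf A_I^{-K^2}.$$
*For all other $\beta$, we have $Z_\beta=0$.*

This contains the main theorem of Oprea and Pandharipande [OP, Theorem 23] and the vanishing [OP, Proposition 22]. Their Theorem 23 assumes that $X$ is simply connected and has a smooth canonical curve, whose genus $g$ satisfies $1-g=-K^2$. We also obtain their punctual theorem [OP, Theorem 18], with its explicit formula.

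**Theorem B.** *For every $X$, we have $Z_0=\mathsf U_N^{K^2}$, where*
$$\mathsf U_N=\frac{(1-q)^{2N}}{(1-2^Nq)^N}\prod_{i<j}\bigl(1-(r_i-r_j)^2\bigr)\in\mathbb Q(q).$$

Both follow from one formula. The integer $\mathrm{SW}(D)$ appearing in it is the virtual degree of the linear system $|D|$, defined in Section 3.

**Theorem C.** *Suppose that $\beta=0$, or that $b_1=0$ and $p_g>0$. Then $Z_\beta$ is the rational function*
$$Z_\beta=q^{-\beta K}\sum_{\beta_1+\dots+\beta_N=\beta}\ \prod_i \mathrm{SW}(\beta_i)\left(\frac{Nr_i^{N-1}}{(1-r_i)(1+r_i)^N}\right)^{M_i^2}\prod_{i<j}\left(1-\frac1{(r_i-r_j)^2}\right)^{M_iM_j}.$$
*The sum is over ordered decompositions into effective classes, with $0$ allowed, and $M_i=K-\beta_i$.*

### Previous proofs

The proof in [OP] localizes on the surface and restricts to a smooth canonical curve $C$. It splits the normal bundle into four parts and reassembles the contributions into integrals over Quot schemes of $C$. A cobordism argument then reduces to $C=\mathbb P^1$, where a second localization and multivariable Lagrange inversion finish the calculation. The punctual theorem also uses the universality theorem of [EGL].

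Lim [L] removed the assumptions on the fundamental group and the canonical curve, and treated $\chi_{-y}$-genera. Arbesfeld, Johnson, Lim, Oprea and Pandharipande [AJLOP, §2.2] extended this to arbitrary multiplicative classes, with a Seiberg–Witten sum of the kind in Theorem C. Their method proves a universal product formula through the recursion of [EGL], then determines its factors on special geometries.

For $\beta=0$, Stark [S] proved the reduction to a canonical curve by cosection localization, and Bojko [B] gave an approach through Joyce's wall-crossing.

### What is new

The formulas are known, and [L, AJLOP] cover further cases, including irregular surfaces with $\beta\ne0$. The contribution here is the proof. We keep the initial localization of [OP], reproved in Section 3. All the subsequent geometry is replaced by Proposition 2, which rests on two observations.

1. **Write $T$ in terms of the rank-zero class $S(K)-\mathcal O_X^N$.** The Euler pairing of two rank-zero classes sees only their Künneth components along $H^2(X)$. This gives the whole Chern character of $T$ at once, on symmetric products of arbitrary smooth curves in $X$.

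2. **Twist the obstruction bundle and keep the integrand fixed.** The integral is then polynomial in the twist, by Riemann–Roch alone. It can therefore be computed on very ample curves, even when no canonical curve exists. This removes the need for universality.

Integration with theta classes on symmetric products is classical. It was used in related localization problems by Marian–Oprea [MO] and Kool–Thomas [KT].

## 2. Standard tools

For a projection $\pi:Y\times X\to Y$, write $\chi(E,E')=R\pi_*R\mathcal Hom(E,E')$ and $\chi(E)=R\pi_*E$ in $K$-theory. We use the same notation with a curve in place of $X$. Besides Grothendieck–Riemann–Roch (GRR) and basic surface theory, we need three standard tools.

**(a) Virtual localization** [GP, BF]. Suppose that $\mathbb C^*$ acts on a projective scheme with an equivariant perfect obstruction theory. The virtual integral of $\alpha$ is the sum, over fixed components, of the virtual integrals of $\alpha/e(T^{\rm mov})$. A fixed component has virtual tangent class $T^{\rm fix}$. If it is smooth, its virtual class is the Euler class of its obstruction bundle.

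**(b) Hilbert schemes** [F]. The scheme $X^{[m]}$ is smooth of dimension $2m$. Let $\mathcal Z$ and $\mathcal I$ denote its universal subscheme and ideal. Its tangent class is $\chi(\mathcal O)-\chi(\mathcal I,\mathcal I)$; see [EGL, §2]. For a line bundle $L$, the bundle $L^{[m]}=\pi_*(L\otimes\mathcal O_{\mathcal Z})$ has rank $m$.

If $b_1=0$ or $D=0$, the Hilbert scheme of subschemes with divisor class $D$ and Euler characteristic $m-D(D+K)/2$ is $X^{[m]}\times|D|$. Its universal ideal is $\mathcal I(-\mathcal D)$, where $\mathcal D$ is the universal divisor.

**(c) Symmetric products** [ACGH, Chapter VIII]. Let $C$ be a smooth connected projective curve of genus $g$, with universal divisor $\mathcal Z\subset C^{[m]}\times C$. Let $h$ be the restriction of $c_1(\mathcal O(\mathcal Z))$ to $C^{[m]}\times\{p\}$. Let $\theta$ be the pullback of the theta class from the Jacobian. Then
$$\operatorname{ch}\chi(L(-\mathcal Z))=(\chi(L)-m-\theta)\,e^{-h}.\tag{1}$$
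This is GRR applied to $[\mathcal Z]=h+\xi+m[p]$, where $\xi\in H^1\otimes H^1$ and $\xi^2=-2\theta[p]$.

Poincaré's formula gives $\int h^{m-j}\theta^j/j!=\binom gj$ for $0\le j\le m$. Hence, for any power series $u$ and $b$,
$$\int_{C^{[m]}}u(h)\,e^{\theta b(h)}=[h^m]\ u(h)\bigl(1+h\,b(h)\bigr)^g.\tag{2}$$

## 3. Localization

This section follows [OP]. Assume the hypotheses of Theorem C.

The linear system $|D|$ is the case $m=0$ of (b). It has virtual tangent class $\chi(\mathcal O(\mathcal D))-\chi(\mathcal O)$ and virtual dimension $D(D-K)/2$. Let $\mathrm{SW}(D)$ be the degree of $[|D|]^{\rm vir}$ if this dimension is zero, and $0$ otherwise. Clearly $\mathrm{SW}(0)=1$.

**Lemma 1.** *Suppose $b_1=0$ and $p_g>0$. Then $\mathrm{SW}(K)=(-1)^{\chi(\mathcal O_X)}$. If $[|D|]^{\rm vir}\neq0$, then $D(K-D)=0$. If in addition $X$ is minimal of general type, then $D\in\{0,K\}$.*

*Proof.* Put $d_j=\dim H^j(\mathcal O_X(D))$, and let $\zeta$ be the hyperplane class of $|D|$. By the Euler sequence, the obstruction bundle has class $(d_1-d_2)\mathcal O(1)+p_g\mathcal O$. It thus has rank $d_1-d_2+p_g$ and total Chern class $(1+\zeta)^{d_1-d_2}$. For $D=K$ this gives $\mathrm{SW}(K)=(-1)^{p_g-1}=(-1)^{\chi(\mathcal O_X)}$.

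Suppose the virtual class is nonzero. Then $d_2>0$, since otherwise the rank exceeds the degree of $(1+\zeta)^{d_1}$. So $K-D$ is effective. The addition map $|D|\times|K-D|\to|K|$ has finite fibres, which gives $d_0+d_2\le p_g+1$. The virtual dimension $d_0-d_1+d_2-1-p_g$ is therefore at most zero, and hence equal to zero.

In the minimal general type case, $K$ is nef and $K^2>0$. So $a=DK=D^2$ lies in $[0,K^2]$. The Hodge index inequality $aK^2\le a^2$ forces $a\in\{0,K^2\}$. Thus one of the effective classes $D$, $K-D$ is orthogonal to $K$ and has square zero. It is numerically trivial by the Hodge index theorem, and hence zero. ∎

Let $\mathbb C^*$ have equivariant parameter $\varepsilon$, and put $w_a=a\varepsilon$ for $1\le a\le N$. Let it act on $V=\mathcal O_X^N=\bigoplus_a\tau_a\mathcal O_X$ through characters $\tau_a$ with $c_1(\tau_a)=-w_a$. Let $Z^\varepsilon_\beta$ be the equivariant version of $Z_\beta$. Its coefficients lie in $\mathbb Q[[\varepsilon]]$, and it specializes to $Z_\beta$ at $\varepsilon=0$. We localize over the field $\Bbbk=\mathbb Q((\varepsilon))$.

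Invariant subsheaves of $V$ split into weight spaces. By (b), the fixed components are the smooth varieties $\prod_i(X^{[m_i]}\times|\beta_i|)$, with
$$S=\bigoplus_i\tau_i\,\mathcal I_i(-\mathcal D_i),\qquad \sum_i\beta_i=\beta,\qquad n=\sum_i\bigl(m_i-\tfrac12\beta_i(\beta_i+K)\bigr).$$
The class $T^{\rm fix}$ has one summand for each factor $X^{[m]}\times|D|$. By (b) and Serre duality, this summand is
$$\chi\bigl(\mathcal I(-\mathcal D),\mathcal O-\mathcal I(-\mathcal D)\bigr)=T_{X^{[m]}}+\bigl(\chi(\mathcal O(\mathcal D))-\chi(\mathcal O)\bigr)-\chi\bigl(\mathcal O_{\mathcal Z}(K-\mathcal D)\bigr)^\vee .$$
So the obstruction bundle of the factor is, in $K$-theory, that of $|D|$ plus the rank $m$ bundle $\chi(\mathcal O_{\mathcal Z}(K-\mathcal D))^\vee$. By Lemma 1 (trivially if $D=0$), the virtual class of the factor is
$$\mathrm{SW}(D)\,(-1)^m\,c_m\bigl((K-D)^{[m]}\bigr)\cap[X^{[m]}\times\mathrm{pt}].$$

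Only decompositions with $\beta_iM_i=0$ for all $i$ contribute. For these, writing $|\mathbf m|=\sum m_i$, we have
$$M_iK=M_i^2,\qquad\chi(\mathcal O_X(M_i))=\chi(\mathcal O_X),\qquad n=|\mathbf m|-\beta K.\tag{3}$$
Put $Y=\prod_iX^{[m_i]}$ and $\Phi(T)=c(T)/e(T^{\rm mov})$. Localization gives
$$Z^\varepsilon_\beta=q^{-\beta K}\sum_{\beta_1+\dots+\beta_N=\beta}\ \prod_i\mathrm{SW}(\beta_i)\sum_{\mathbf m}a_{\mathbf m}\,q^{|\mathbf m|},\tag{4}$$
where
$$a_{\mathbf m}=(-1)^{|\mathbf m|}\int_Y\Phi(T)\prod_ic_{m_i}\bigl(M_i^{[m_i]}\bigr).$$

## 4. The contribution of a fixed locus

Fix a decomposition satisfying (3). Take formal variables $h_1,\dots,h_N$ and put
$$P(z)=\prod_{a=1}^N(z-w_a),\qquad x_i=w_i+h_i,\qquad q_i=\frac{P(x_i)}{P(x_i-1)}.$$
Each $q_i$ has a simple zero at $h_i=0$, so $\Bbbk[[h_1,\dots,h_N]]=\Bbbk[[q_1,\dots,q_N]]$.

**Proposition 2.** *The contribution $a_{\mathbf m}$ is the coefficient of $q_1^{m_1}\cdots q_N^{m_N}$ in*
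$$W=\prod_i\left(\frac{P'(x_i)-q_iP'(x_i-1)}{P(x_i+1)}\right)^{M_i^2}\prod_{i<j}\left(1-\frac1{(x_i-x_j)^2}\right)^{M_iM_j}.$$

*Proof.* **Step 1: move to curves.** Fix an ample divisor $H$. For $t\in\mathbb Z$, define
$$a_{\mathbf m}(t)=(-1)^{|\mathbf m|}\int_Y\Phi(T)\prod_ic_{m_i}\bigl((M_i+tH)^{[m_i]}\bigr),$$
with $T$ unchanged. This is a polynomial in $t$, because GRR gives
$$\operatorname{ch}(M_i+tH)^{[m_i]}=\pi_*\bigl(\operatorname{ch}(\mathcal O_{\mathcal Z_i})\,e^{M_i+tH}\operatorname{td}X\bigr).$$

For $t\gg0$, choose smooth connected curves $C_i\in|M_i+tH|$. The equation of $C_i$ induces a section of $(M_i+tH)^{[m_i]}$. Its zero scheme is $C_i^{[m_i]}$, which has the expected codimension $m_i$. Therefore
$$a_{\mathbf m}(t)=(-1)^{|\mathbf m|}\int_{Y_t}\Phi(T),\qquad Y_t=\prod_iC_i^{[m_i]}.$$
On $Y_t$ we interpret $h_i$ and $\theta_i$ as the classes of (c) on the $i$-th factor.

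**Step 2: compute $\operatorname{ch}T$ on $Y_t$.** Put
$$G=S(K)-V=\sum_iG_i,\qquad G_i=\tau_i\bigl(\mathcal I_i(M_i)-\mathcal O\bigr).$$
Twist both arguments of $T=\chi(S,V-S)$ by $K$. Since $\chi(\mathcal O_X(K))=\chi(\mathcal O_X)$, we have $\chi(V,V(K)-V)=0$. Hence
$$T=\chi\bigl(V+G,\ V(K)-V-G\bigr)=-\chi(V,G)+\chi\bigl(G,\ V(K)-V-G\bigr).\tag{5}$$
On $Y_t\times X$, the exact sequence $0\to\mathcal O(-C_i)\to\mathcal I_i\to\mathcal O_{C_i}(-\mathcal Z_i)\to0$ gives
$$G_i=\tau_i\bigl(\mathcal O_{C_i}(M_i-\mathcal Z_i)+\mathcal O(-tH)-\mathcal O\bigr).\tag{6}$$
Set
$$v=\sum_ae^{-w_a},\qquad y_i=e^{-x_i}-e^{-w_i},\qquad \delta=\chi(\mathcal O_X(-tH))-\chi(\mathcal O_X)=\tfrac12\,tH(tH+K).$$
A bar will denote changing the signs of all the $x_i$ and $w_a$.

For the first term of (5), note that $\chi(\mathcal O_{C_i}(M_i))=-\delta$ by (3). So (1) and (6) give
$$\operatorname{ch}\chi(G_i)=-(m_i+\theta_i)e^{-x_i}-\delta y_i .$$

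For the second term, work modulo $H^*(Y_t)\otimes H^{\ge3}(X)$. By GRR for $C_i\subset X$, we have $\operatorname{ch}\mathcal O_{C_i}(M_i-\mathcal Z_i)\equiv e^{-h_i}[C_i]$. Consequently
$$\operatorname{ch}G\equiv\gamma:=\sum_i\bigl(e^{-x_i}M_i+t\,y_iH\bigr),\qquad \operatorname{ch}G^\vee\equiv-\bar\gamma,\qquad\operatorname{ch}(V(K)-V)\equiv vK.$$
All three classes begin in degree $2$ along $X$. Thus neither the omitted terms nor the higher terms of $\operatorname{td}X$ affect the integral over $X$ of a product of two of them. Applying GRR to (5) gives the exact formula
$$\operatorname{ch}T=\bar v\sum_i\bigl((m_i+\theta_i)e^{-x_i}+\delta y_i\bigr)+\bar\gamma\cdot(\gamma-vK),$$
where the dot is the intersection pairing of $X$. Expanding and using $M_iK=M_i^2$, we get
$$\operatorname{ch}T=\sum_{i,a}\Bigl((m_i+\theta_i)e^{w_a-x_i}-M_i^2\,e^{x_i-w_a}\Bigr)+\sum_{i,j}(M_iM_j)\,e^{x_i-x_j}+R.\tag{7}$$
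Every term of the remainder $R$ contains a factor $ty_i$ or $t\bar y_i$. Hence $R$ is a fixed finite sum of terms
$$p(t)\bigl(e^{\lambda+\eta}-e^{\lambda+\eta'}\bigr),\tag{8}$$
where $p\in t\,\mathbb Q[t]$, $\lambda\in\mathbb Z\varepsilon$, and $\eta,\eta'$ are linear forms in the $h_i$.

**Step 3: read off $\Phi(T)$.** On classes of weight $\lambda$, the class $\Phi$ is multiplicative. It sends an equivariant Chern root $z$ to
$$\varphi(z)=\frac{1+z}{z}\quad(\lambda\neq0),\qquad\varphi(z)=1+z\quad(\lambda=0).$$
The logarithm of $\Phi/\varphi(\lambda)^{\rm rk}$ is obtained from $e^{-\lambda}\operatorname{ch}$ by rescaling each homogeneous component. For degree-two classes $\eta$ and $\theta$, this linear operation sends $e^\eta$ to $\log(\varphi(\lambda+\eta)/\varphi(\lambda))$. Differentiating, it sends $\theta e^\eta$ to $\theta\,\varphi'(\lambda+\eta)/\varphi(\lambda+\eta)$. So a summand $(s+\theta)e^z$ of (7), with $s$ a number and $z=\lambda+\eta$, contributes the factor
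$$\varphi(z)^s\exp\bigl(\theta\,\varphi'(z)/\varphi(z)\bigr).$$

Let $P_i(z)=P(z)/(z-w_i)$, and put $f_i=P(x_i-1)/P_i(x_i)$. Then $q_i=h_i/f_i$, and
$$\prod_a\varphi(w_a-x_i)=-f_i,\qquad\prod_a\varphi(x_i-w_a)=\frac{P(x_i+1)}{P_i(x_i)}.$$
For $i\ne j$ we have $\varphi(x_i-x_j)\varphi(x_j-x_i)=1-(x_i-x_j)^{-2}$. The terms with $i=j$ contribute $1$. Therefore (7) gives
$$(-1)^{|\mathbf m|}\Phi(T)=\Xi_t\,\Psi\prod_if_i^{m_i}\exp\bigl(-\theta_if_i'/f_i\bigr),$$
where
$$\Psi=\prod_i\left(\frac{P_i(x_i)}{P(x_i+1)}\right)^{M_i^2}\prod_{i<j}\left(1-\frac1{(x_i-x_j)^2}\right)^{M_iM_j}$$
and $\Xi_t$ is the contribution of $R$.

Each term (8) contributes $\bigl(\varphi(\lambda+\eta)/\varphi(\lambda+\eta')\bigr)^{p(t)}$, a power of a series in the $h_i$ with constant term $1$. Hence every coefficient of $\Xi_t$ is a polynomial in $t$, and $\Xi_0=1$.

**Step 4: integrate.** Put $J_i=1-h_if_i'/f_i$. Applying (2) to each factor of $Y_t$ gives
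$$a_{\mathbf m}(t)=[h_1^{m_1}\cdots h_N^{m_N}]\ \ \Xi_t\,\Psi\prod_if_i^{m_i}J_i^{\,g_i(t)},$$
where $g_i(t)=1+\frac12(M_i+tH)(M_i+tH+K)$ is the genus of $C_i$.

Since $J_i$ has constant term $1$, the right side is a polynomial in $t$. So is the left side, by Step 1. They agree for all large integers $t$, and therefore at $t=0$. There $\Xi_0=1$ and $g_i(0)=1+M_i^2$.

From $q_i=h_i/f_i$ we have $dq_i/q_i=J_i\,dh_i/h_i$. Changing variables in each one-variable residue gives
$$a_{\mathbf m}=\operatorname{Res}\ \Psi\prod_iJ_i^{M_i^2}\,\frac{f_i^{m_i}J_i\,dh_i}{h_i^{m_i+1}}=\operatorname{Res}\ \Psi\prod_iJ_i^{M_i^2}\,\frac{dq_i}{q_i^{m_i+1}}.$$
Finally,
$$P_i(x_i)J_i=P(x_i)\,\frac{d\log q_i}{dh_i}=P'(x_i)-q_iP'(x_i-1),$$
so $\Psi\prod_iJ_i^{M_i^2}=W$. ∎

*Remark.* Under the exact hypotheses of [OP, Theorem 23], the twist can be omitted. Each $M_i$ is $0$ or $K$. An index with $M_i=0$ contributes only when $m_i=0$, since otherwise $\mathcal O^{[m_i]}$ has a nowhere vanishing section, and then $G_i=0$. For the other indices take $C_i$ to be the smooth canonical curve. The calculation then runs with $t=0$, $R=0$ and $\Xi=1$.

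## 5. Proofs of the theorems

**Proof of Theorem C.** By Proposition 2, the sum $\sum_{\mathbf m}a_{\mathbf m}q^{|\mathbf m|}$ is obtained from $W$ by setting every $q_i=q$. Then $x_i$ becomes a root $\rho_i\in w_i+q\Bbbk[[q]]$ of
$$F(z)=P(z)-qP(z-1).$$
The $\rho_i$ are distinct, so they are all $N$ roots of $F$. Thus (4) reads $q^{\beta K}Z_\beta^\varepsilon=\mathcal W(\rho_1,\dots,\rho_N)$, where
$$\mathcal W(z)=\sum_{\beta_1+\dots+\beta_N=\beta}\ \prod_i\mathrm{SW}(\beta_i)\left(\frac{F'(z_i)}{P(z_i+1)}\right)^{M_i^2}\prod_{i<j}\left(1-\frac1{(z_i-z_j)^2}\right)^{M_iM_j}.\tag{9}$$

It remains to justify setting $\varepsilon=0$. The function $\mathcal W$ is symmetric, because the sum runs over all ordered decompositions. Write $\mathcal W=\Gamma/\Delta^d$ with $d\gg0$, where
$$\Delta=\prod_iF'(z_i)P(z_i+1)\prod_{i\ne j}(z_i-z_j)(1+z_i-z_j)$$
and $\Gamma$ is a symmetric polynomial over $\mathbb Z[\varepsilon,q]$.

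The leading coefficient of $F$ is $1-q$. By the theorem on symmetric polynomials, $\Gamma(\rho)$ and $\Delta(\rho)$ lie in $\mathbb Z[\varepsilon,q,(1-q)^{-1}]$. Their values at $\varepsilon=0$ are obtained by setting $\varepsilon=0$ in $\Gamma$ and $\Delta$, and substituting the roots $r_i$ of
$$F_0(z)=z^N-q(z-1)^N.$$
The $r_i$ are distinct and tend to $0$ with $q$, so the resulting value of $\Delta$ is nonzero. We may therefore set $\varepsilon=0$ in the identity
$$\Delta(\rho)^d\,q^{\beta K}Z_\beta^\varepsilon=\Gamma(\rho)\qquad\text{in }\mathbb Q[[\varepsilon,q]]$$
and divide. This shows that $q^{\beta K}Z_\beta$ lies in $\mathbb Q(q)$ and equals (9) at $\varepsilon=0$, $z=r$. There $P(r_i+1)=(1+r_i)^N$ and
$$F_0'(r_i)=Nr_i^{N-1}-\frac{Nr_i^N}{r_i-1}=\frac{Nr_i^{N-1}}{1-r_i}.$$
This is the stated formula. ∎

**Proof of Theorem A.** By Lemma 1, only decompositions with every $\beta_i\in\{0,K\}$ contribute. So $Z_\beta=0$ unless $\beta=\ell K$ with $0\le\ell\le N$.

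For $\beta=\ell K$, these decompositions correspond to the subsets $I=\{i:\beta_i=0\}$ of size $N-\ell$. We have $\prod_i\mathrm{SW}(\beta_i)=(-1)^{\ell\chi(\mathcal O_X)}$. Also $M_i=K$ for $i\in I$, and $M_i=0$ otherwise. Since $1-u^{-2}=-(1-u^2)/u^2$, the remaining product in Theorem C is $\mathsf A_I^{-K^2}$. ∎

**Proof of Theorem B.** For $\beta=0$, every $\beta_i$ is $0$ and every $M_i$ is $K$. Theorem C gives $Z_0=U^{K^2}$, with
$$U=\prod_i\frac{F_0'(r_i)}{(1+r_i)^N}\prod_{i\ne j}\frac{1+r_i-r_j}{r_i-r_j}.$$
From $F_0(z)=(1-q)\prod_i(z-r_i)$ we obtain
$$\prod_iF_0'(r_i)=(1-q)^N\prod_{i\neq j}(r_i-r_j),\qquad\prod_i(1+r_i)=\frac{1-2^Nq}{1-q}.$$
Substitution gives $U=\mathsf U_N$. It lies in $\mathbb Q(q)$ because it is symmetric in the $r_i$. ∎
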